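\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cc}{\mathfrak{C}}
\newcommand{\ld}{{}^*\mathfrak{C}}
\newcommand{\rd}{\mathfrak{C}^*}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ul}{\underline}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
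\theoremstyle{definition}
\newtheorem{Definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Locally quasi-Frobenius corings and balanced forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of the theorem of Iovanov and Vercruysse that describes locally quasi-Frobenius corings by means of locally quasi-adjoint functors. The Morita contexts of the original argument are replaced by the computation of two triangle composites, both of which are given by the action of one linear functional. We also show that four auxiliary conditions in the original statement are strictly weaker than the others, and we determine exactly what has to be added to them.
\end{abstract}

\maketitle

\section{Introduction}

Frobenius properties of a coring $\cc$ over a ring $A$ can be read off from the forgetful functor $\Ff:\Mm^\cc\to\Mm_A$ and its right adjoint $\Gg=-\ot_A\cc$. The model result says that $\cc$ is Frobenius precisely when $\Gg$ is also a left adjoint of $\Ff$ (see \cite{Brz,CMZ}). Quasi-Frobenius versions were obtained in \cite{Guo} and \cite{CNV}. These properties force $\cc$ to be finitely generated, so they miss the infinite dimensional co-Frobenius coalgebras of \cite{Lin} and quasi-co-Frobenius coalgebras of \cite{GTN}.

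To include these, Iovanov and Vercruysse \cite{IV} introduced locally quasi-Frobenius corings. Their main result, \cite[Theorem 5.16]{IV}, characterizes such corings by triangle identities that are only required to hold locally. The proof attaches Morita contexts to $1$-cells in a bicategory, computes a long list of modules of natural transformations, and compares the resulting contexts in \cite[Theorem 5.14]{IV}. The sequel \cite{Ver} continues with these techniques and adds Galois-theoretic characterizations. We know of no other proof of the theorem.

The aim of this note is to prove it directly. A candidate counit for the second adjunction is a system of balanced forms $\theta_\ell:\cc\ot_A\cc\to A$, and a candidate unit is a finite family of central elements $z_\ell\in\cc$. Both triangle composites that occur in the theorem are then given by the action of the functional
$$e_z=\sum_\ell\theta_\ell(z_\ell\ot_A-).$$
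Each condition of the theorem therefore says that the functionals $e_z$ approximate the counit of $\cc$ on finite sets. No Morita contexts, bicategories or rational modules are needed, and the only general result used in the proof is the Yoneda Lemma.

This approach also shows that the printed statement cannot be proved word for word. It lists nine conditions, (a)--(h) and (j), on a coring that is locally projective as a left $A$-module. We prove that (a) is equivalent to the four conditions (d)--(g) on adjoint functors, and we prove the two-sided characterization for arbitrary corings. The remaining conditions (b), (c), (h), (j) are equivalent to each other and follow from (a), but \emph{they do not imply it} (Example~\ref{ex:weak}). The missing requirement is exactly that $\cc$ be torsionless as a right $A$-module. Furthermore, the statement in \cite{IV} refers to the comodules that are finitely generated and projective over $A$ as generating subcategories. This has to be read as a hypothesis (Example~\ref{ex:fgp}). Our version covers these subcategories whenever they generate, and it also applies to the finitely generated comodules.

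The ingredients of the proof have clear precedents. Balanced forms on coalgebras go back at least to \cite{Doi}. The description of natural transformations in Lemma~\ref{le:nat} comes from \cite{Brz} and \cite[Section 3.3]{CMZ}; for families see \cite[Proposition 4.15]{IV}. Lemmas~\ref{le:units} and~\ref{le:balanced} overlap with \cite[Proposition 4.4 and Theorem 5.3]{IV}, and the action of $e_z$ already appears in the proof of \cite[Theorem 5.16]{IV}. Our contribution is to show that these computations, all of which are carried out below, are enough by themselves, and to correct the statement.

The note is organized as follows. Section~\ref{se:prelim} contains the definitions, Section~\ref{se:forms} three elementary lemmas, and Section~\ref{se:main} the theorem and the two examples. References to \cite{IV} follow the arXiv text.

\section{Preliminaries}\label{se:prelim}

Throughout, $A$ is a ring with unit, $\ot$ stands for $\ot_A$, and $(\cc,\Delta,\eps)$ is an $A$-coring. We fix a non-empty set $I$ and prove all equivalences for this $I$. They persist if one quantifies over $I$, because the systems of forms used below can be extended by zero. When $I$ is a singleton, the prefix ``quasi'' is dropped.

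\subsection{Corings and comodules}

We write $\Delta(c)=c_{(1)}\ot c_{(2)}$, and $m_{[0]}\ot m_{[1]}$ or $m_{[-1]}\ot m_{[0]}$ for a right or left coaction. The duals $\rd=\Hom_A(\cc,A)$ and $\ld={}_A\Hom(\cc,A)$ are $A$-rings with unit $\eps$ and products
$$(f*f')(c)=f(f'(c_{(1)})c_{(2)}),\qquad (g*g')(c)=g'(c_{(1)}g(c_{(2)})).$$
Their bimodule structures are $(afa')(c)=af(a'c)$ and $(aga')(c)=g(ca)a'$. They act on left, respectively right, comodules by
$$f\cdot m=f(m_{[-1]})m_{[0]},\qquad m\cdot g=m_{[0]}g(m_{[1]}).$$
Note that $\eps(f\cdot c)=f(c)$. For a bimodule $M$ we put $M^A=\{m\in M\mid am=ma\text{ for all }a\in A\}$. Thus $(\rd)^A$ consists of the bimodule maps $\cc\to A$.

The right module $\cc_A$ is \emph{locally projective} if for each finite $X\subset\cc$ there are finitely many $x_i\in\cc$ and $f_i\in\rd$ with $c=\sum_i x_if_i(c)$ for all $c\in X$. It is then \emph{torsionless}, that is, $\rd$ separates the points of $\cc$. The same terms are used for ${}_A\cc$ and $\ld$.

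We call a full subcategory $\Ee$ of $\Mm^\cc$ or ${}^\cc\Mm$ \emph{admissible} if its objects are finitely generated over $A$, it is closed under finite direct sums, and it is generating (every comodule is a quotient of a direct sum of its objects). Each finite subset of $\cc$ then lies in the image of a colinear map $E\to\cc$ with $E\in\Ee$. The subcategories used in \cite{IV} are $\Mm^\cc_{\rm fgp}$ and ${}^\cc_{\rm fgp}\Mm$, which consist of the comodules that are finitely generated and projective over $A$. They are admissible as soon as they are generating.

\subsection{Locally quasi-adjoint functors}

Let $\Ff:\Mm^\cc\to\Mm_A$ be the forgetful functor, $\Gg=-\ot\cc$ its right adjoint, and $\Ss=(-)^{(I)}:\Mm_A\to\Mm_A$. Their analogues for left modules and comodules are $\Ff'$, $\Gg'=\cc\ot-$ and $\Ss'$. Since tensor products preserve direct sums, we identify $\Ss\Ff\Gg$ with $\Ff\Gg\Ss$, and likewise on the left. For these functors, \cite[Definitions 3.5 and 3.6]{IV} read as follows.

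\begin{Definition}\label{de:adj}
Let $\Ee$ be a generating subcategory of $\Mm^\cc$.
\begin{enumerate}
\item $\Gg$ is a \emph{left $\Ee$-locally quasi-adjoint} for $\Ff$ if there is a natural transformation $J:\Gg\Ss\Ff\to\id$ such that, for every colinear $u:E\to\Gg N$ with $E\in\Ee$ and $N\in\Mm_A$, some $\beta\in\Nat(\id,\Ss\Ff\Gg)$ satisfies
$$J_{\Gg N}\circ\Gg\beta_N\circ u=u.$$
\item $\Ff$ is a \emph{right $\Ee$-locally quasi-adjoint} for $\Gg$ if there is a natural transformation $J:\Gg\Ss\Ff\to\id$ such that, for every $A$-linear $u:\Ff E\to\Ff M$ with $E\in\Ee$ and $M\in\Mm^\cc$, some $\beta\in\Nat(\id,\Ff\Gg\Ss)$ satisfies
$$\Ff J_M\circ\beta_{\Ff M}\circ u=u.$$
\item The adjoint pair $(\Ff,\Gg)$ is an \emph{$\Ee$-locally quasi-Frobenius pair} if both (1) and (2) hold.
\end{enumerate}
The same definitions apply to $\Ff'$ and $\Gg'$.
\end{Definition}

As in the proof of \cite[Theorem 5.16]{IV}, the requirements on $J$ in (1) and (2) are also expressed by saying that the set of all $J\Gg\circ\Gg\beta$, respectively of all $\Ff J\circ\beta\Ff$, \emph{acts unitally} on $\Ee$.

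\subsection{Locally quasi-Frobenius corings}

A \emph{system} is a family $\theta=(\theta_\ell)_{\ell\in I}$ of bimodule maps $\cc\ot\cc\to A$. By the hom-tensor relations, systems correspond bijectively to $A$-bimodule maps $j:\cc\to(\ld)^I$, and also to $A$-bimodule maps $\tj:\cc^{(I)}\to\rd$, through
$$j(c)_\ell(d)=\theta_\ell(d\ot c),\qquad \tj((d_\ell))(c)=\sum_\ell\theta_\ell(d_\ell\ot c).$$
Put $Z=(\cc^{(I)})^A=(\cc^A)^{(I)}$, and for $z\in Z$ put
$$e_z=\tj(z)=\sum_\ell\theta_\ell(z_\ell\ot-)\in(\rd)^A.$$
We call $\theta$ \emph{left dense} if on each finite subset of $\cc$ some $e_z$ agrees with $\eps$. \emph{Right dense} systems are defined in the same way using $\sum_\ell\theta_\ell(-\ot z_\ell)$.

\begin{Definition}[{\cite[Definitions 5.5]{IV}}]\label{de:lqf}
The coring $\cc$ is \emph{left locally quasi-Frobenius} if ${}_A\cc$ is locally projective and there is a left dense system for which $j$ is right $\ld$-linear. It is \emph{right locally quasi-Frobenius} if the mirror image of this condition holds.
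\end{Definition}

Here the mirror image of a statement is obtained by passing to the co-opposite coring over $A^{\rm op}$. This interchanges left and right, and primed and unprimed functors. Left density is one of six equivalent conditions offered in \cite{IV} for this definition; see Remark~\ref{re:six} for the others.

\section{Balanced forms and the induction functor}\label{se:forms}

In this section $\cc$ is an arbitrary coring.

\subsection{Local units}

We say that $e\in\rd$ \emph{fixes} a subset $X$ of a left comodule if $e\cdot m=m$ for all $m\in X$.

\begin{lemma}\label{le:units}
For a system $\theta$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\theta$ is left dense;
\item each finitely generated $A$-submodule of a left comodule is fixed by some $e_z$;
\item each finite subset of $\cc$ is fixed by some $e_z$.
\end{enumerate}
If $\Ee'\subset{}^\cc\Mm$ is admissible, they are also equivalent to
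\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item each object of $\Ee'$ is fixed by some $e_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)\Rightarrow(ii)}$. Write the coactions of finitely many generators as finite sums $\sum_i c_i\ot m_i$, and let $e_z$ agree with $\eps$ on all the $c_i$ that occur. Then $e_z$ fixes the generators, and $m\mapsto e_z\cdot m$ is left $A$-linear.\\
$\ul{(ii)\Rightarrow(iii),(iv)}$. These are special cases.\\
$\ul{(iv)\Rightarrow(iii)}$. The finite subset lies in the image of a colinear map $E\to\cc$ with $E\in\Ee'$, and colinear maps are $\rd$-linear.\\
$\ul{(iii)\Rightarrow(i)}$. Apply $\eps$ to $e_z\cdot c=c$.
\end{proof}

\subsection{Balanced forms}

A system $\theta$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
d_{(1)}\theta_\ell(d_{(2)}\ot c)=\theta_\ell(d\ot c_{(1)})c_{(2)}
\end{equation}
for all $c,d\in\cc$ and $\ell\in I$. This condition is its own mirror image. For a balanced system we have
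\begin{equation}\label{eq:ez}
e_z\cdot c=\sum_\ell z_{\ell(1)}\theta_\ell(z_{\ell(2)}\ot c).
\end{equation}

\begin{lemma}\label{le:balanced}
Let $\theta$ be a system.
\begin{enumerate}[(i)]
\item If $\theta$ is balanced, then $j$ is right $\ld$-linear. The converse holds if ${}_A\cc$ is torsionless.
\item If $\theta$ is balanced, then $\tj$ is left $\rd$-linear. The converse holds if $\cc_A$ is torsionless.
\item If $\theta$ is balanced and left dense, then $\cc_A$ is locally projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the left and right hand sides of \eqref{eq:bal} by $L$ and $R$, and let $\tj_\ell$ be the restriction of $\tj$ to the $\ell$-th summand. For $g\in\ld$ and $f\in\rd$, the definitions give
\begin{align*}
(j(c)_\ell*g)(d)&=g(L), & j(c\cdot g)_\ell(d)&=g(R),\\
\tj_\ell(f\cdot d)(c)&=f(L), & (f*\tj_\ell(d))(c)&=f(R).
\end{align*}
This proves (i) and (ii). If $e_z$ fixes a finite set, then \eqref{eq:ez} exhibits a dual basis $\{z_{\ell(1)},\theta_\ell(z_{\ell(2)}\ot-)\}$ for that set. So (iii) follows from Lemma~\ref{le:units}.
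\end{proof}

\subsection{The two triangle composites}

\begin{lemma}\label{le:nat}
\begin{enumerate}[(i)]
\item The natural transformations $\beta:\id\to\Ss\Ff\Gg$ are exactly the maps $\beta_N(n)=(n\ot z_\ell)_\ell$ with $z\in Z$.
\item The natural transformations $J:\Gg\Ss\Ff\to\id$ are exactly the maps
$$J_M((m_\ell)\ot c)=\sum_\ell m_{\ell[0]}\theta_\ell(m_{\ell[1]}\ot c)$$
with $\theta$ a balanced system.
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)}$. Put $z=\beta_A(1)$. Naturality for the map $A\to N$, $a\mapsto na$, gives the formula. In particular $az=\beta_A(a)=za$. Conversely, for $z\in Z$ the formula is right $A$-linear and natural.

$\ul{(ii)}$. Since $J$ is the same thing as an $I$-indexed family of natural transformations $\Gg\Ff\to\id$, we may assume that $I$ is a singleton. Naturality for the colinear maps $c\mapsto ac$ shows that $J_\cc$ is a bimodule map; put $\theta=\eps\circ J_\cc$. Naturality for the maps $\cc\to N\ot\cc$, $c\mapsto n\ot c$, gives $J_{N\ot\cc}=N\ot J_\cc$. Naturality for the coaction $\rho:M\to M\ot\cc$ now gives
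$$\rho(J_M(m\ot c))=m_{[0]}\ot J_\cc(m_{[1]}\ot c),$$
and applying $M\ot\eps$ yields the stated formula. In particular $J_\cc(d\ot c)$ is the left hand side of \eqref{eq:bal}. It is also the right hand side, as we see by applying $\eps\ot\cc$ to the colinearity condition $\Delta(J_\cc(d\ot c))=J_\cc(d\ot c_{(1)})\ot c_{(2)}$.

Conversely, for balanced $\theta$ the formula is right $A$-linear and natural in $M$. It is colinear because
\[m_{[0]}\ot m_{[1]}\theta(m_{[2]}\ot c)=m_{[0]}\theta(m_{[1]}\ot c_{(1)})\ot c_{(2)}.\qedhere\]
\end{proof}

By symmetry, the natural transformations $\beta':\id\to\Ff'\Gg'\Ss'$ and $J':\Gg'\Ss'\Ff'\to\id$ are described by the same data $z$ and $\theta$:
$$\beta'_N(n)=(z_\ell\ot n)_\ell,\qquad J'_M(d\ot(m_\ell))=\sum_\ell\theta_\ell(d\ot m_{\ell[-1]})m_{\ell[0]}.$$
Substituting, and using \eqref{eq:ez} in the first case, we obtain the two formulas on which the theorem rests:
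\begin{align}
(J_{\Gg N}\circ\Gg\beta_N)(n\ot c)&=n\ot e_z\cdot c,\label{eq:tri1}\\
(\Ff'J'_M\circ\beta'_{\Ff'M})(m)&=e_z\cdot m.\label{eq:tri2}
\end{align}

\section{Characterization of locally quasi-Frobenius corings}\label{se:main}

\subsection{The main theorem}

Some further notation is needed for the statement. On the category of $\rd$-$A$ bimodules, consider the set-valued representable functors
\begin{align*}
\Jj&={}_{\rd}\Hom_A(-,\rd), & \Kk^s&={}_{\rd}\Hom_A(-,\cc^{(I)}),\\
\widetilde\Jj&={}_{\rd}\Hom_A(\rd,-), & \widetilde\Kk^s&={}_{\rd}\Hom_A(\cc^{(I)},-).
\end{align*}
An element $t\in{}_{\rd}\End_A(\rd)$ acts on a left comodule by $m\mapsto t(\eps)\cdot m$. By the Yoneda Lemma, $\Nat(\Jj,\Jj)$ and $\Nat(\widetilde\Jj,\widetilde\Jj)$ then act as well. A set of such operators \emph{acts with local units} on $\cc$ if each finite subset of $\cc$ is fixed by one of them. It \emph{acts unitally} on a comodule if one of them fixes the whole comodule. (The first two actions are right actions and the third is a left action, which accounts for the right and left local units in \cite{IV}.) For a $\rd$-$A$ bilinear map $\tj:\cc^{(I)}\to\rd$ put
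$$T(\tj)=\{\tj\circ\psi\mid\psi\in{}_{\rd}\Hom_A(\rd,\cc^{(I)})\}.$$
The conditions below are labelled as in \cite[Theorem 5.16]{IV}.

\begin{theorem}\label{th:main}
Let $\cc$ be an $A$-coring, and let $\Ee\subset\Mm^\cc$ and $\Ee'\subset{}^\cc\Mm$ be admissible subcategories.
\begin{enumerate}[(i)]
\item Assume that ${}_A\cc$ is locally projective, and consider the following statements.
\begin{enumerate}
\item[(a)] $\cc$ is left locally quasi-Frobenius;
\item[(b)] for some $\rd$-$A$ bilinear $\tj:\cc^{(I)}\to\rd$, the set $T(\tj)$ acts unitally on each object of $\Ee'$;
\item[(c)] for some $\rd$-$A$ bilinear $\tj:\cc^{(I)}\to\rd$, the set $T(\tj)$ acts with local units on $\cc$;
\item[(d)] for some $J':\Gg'\Ss'\Ff'\to\id$, the set of all $\Ff'J'\circ\beta'\Ff'$ with $\beta'\in\Nat(\id,\Ff'\Gg'\Ss')$ acts unitally on $\Ee'$;
\item[(e)] $\Ff'$ is a right $\Ee'$-locally quasi-adjoint for $\Gg'$;
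\item[(f)] for some $J:\Gg\Ss\Ff\to\id$, the set of all $J\Gg\circ\Gg\beta$ with $\beta\in\Nat(\id,\Ss\Ff\Gg)$ acts unitally on $\Ee$;
\item[(g)] $\Gg$ is a left $\Ee$-locally quasi-adjoint for $\Ff$;
\item[(h)] for some $\alpha:\Kk^s\to\Jj$, the set of all $\alpha\circ\beta$ with $\beta\in\Nat(\Jj,\Kk^s)$ acts with local units on $\cc$;
\item[(j)] for some $\alpha:\widetilde\Jj\to\widetilde\Kk^s$, the set of all $\beta\circ\alpha$ with $\beta\in\Nat(\widetilde\Kk^s,\widetilde\Jj)$ acts with local units on $\cc$.
\end{enumerate}
Then {\rm (a), (d), (e), (f), (g)} are equivalent, and they imply that $\cc_A$ is locally projective. The statements {\rm (b), (c), (h), (j)} are equivalent too. The first group holds if and only if the second group holds and $\cc_A$ is torsionless. In particular, all nine are equivalent when $\cc_A$ is torsionless.
\item The mirror image of {\rm (i)} holds. In particular, if $\cc_A$ is locally projective, then $\cc$ is right locally quasi-Frobenius if and only if $\Gg'$ is a left $\Ee'$-locally quasi-adjoint for $\Ff'$, if and only if $\Ff$ is a right $\Ee$-locally quasi-adjoint for $\Gg$.
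\item With no projectivity assumption, $\cc$ is left and right locally quasi-Frobenius if and only if $(\Ff,\Gg)$ is an $\Ee$-locally quasi-Frobenius pair, if and only if $(\Ff',\Gg')$ is an $\Ee'$-locally quasi-Frobenius pair.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(i)}$. By definition, (d) restates (e) and (f) restates (g). We compare the statements with the condition
\begin{equation}\tag{$*$}
\text{there is a balanced left dense system.}
\end{equation}

$\ul{(a)\Leftrightarrow(*)}$. This is Lemma~\ref{le:balanced}(i). It is the only step that uses the local projectivity of ${}_A\cc$. By Lemma~\ref{le:balanced}(iii), $(*)$ implies that $\cc_A$ is locally projective.

$\ul{(e)\Leftrightarrow(*)}$. By the mirror image of Lemma~\ref{le:nat} and by \eqref{eq:tri2}, (e) asks for a balanced $\theta$ such that the image of each $A$-linear map $u:E\to M$, with $E\in\Ee'$ and $M\in{}^\cc\Mm$, is fixed by some $e_z$. If $\theta$ is left dense, this holds by Lemma~\ref{le:units}(ii). Conversely, taking for $u$ the identity of $E$ gives Lemma~\ref{le:units}(iv).

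$\ul{(g)\Leftrightarrow(*)}$. By Lemma~\ref{le:nat} and \eqref{eq:tri1}, (g) asks for a balanced $\theta$ such that, for each colinear $u:E\to N\ot\cc$ with $E\in\Ee$, one of the right $A$-linear maps $n\ot c\mapsto n\ot e_z\cdot c$ is the identity on the image of $u$. If $\theta$ is left dense, write finitely many generators of this image as finite sums $\sum_i n_i\ot c_i$, and choose $e_z$ fixing all the $c_i$. Conversely, take $N=A$. Each finite subset of $\cc$ lies in the image of some $u$, so Lemma~\ref{le:units}(iii) holds.

$\ul{(b)\Leftrightarrow(c)}$. The $\rd$-$A$ bilinear maps $\psi:\rd\to\cc^{(I)}$ are the maps $f\mapsto f\cdot z$ with $z=\psi(\eps)\in Z$, and $\tj\circ\psi$ acts as $\tj(z)=e_z$. By Lemma~\ref{le:units}, both (b) and (c) therefore say that there is a left dense system for which $\tj$ is left $\rd$-linear.

By Lemma~\ref{le:balanced}(ii), this last condition follows from $(*)$, and it implies $(*)$ when $\cc_A$ is torsionless. This gives the stated relation between the two groups.

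$\ul{(c)\Leftrightarrow(h)\Leftrightarrow(j)}$. By the Yoneda Lemma, in both (h) and (j) the transformations $\alpha$ and $\beta$ are given by composition with arbitrary $\rd$-$A$ bilinear maps $\tj:\cc^{(I)}\to\rd$ and $\psi:\rd\to\cc^{(I)}$. In both cases their composite corresponds to $\tj\circ\psi$.

$\ul{(ii)}$. Apply (i) to the co-opposite coring.

$\ul{(iii)}$. The equivalences (e)$\Leftrightarrow(*)\Leftrightarrow$(g) and their mirror images hold for every coring. Hence each of the two conditions on pairs says that there are a balanced left dense system and a balanced right dense system. By Lemma~\ref{le:balanced}(iii) and its mirror image, $\cc$ is then locally projective on both sides. Now apply (a)$\Leftrightarrow(*)$ and its mirror image.
\end{proof}

Part (ii) is obtained in \cite{IV} by left-right duality as well. We have made explicit that this duality also moves the projectivity hypothesis to the right, where Definition~\ref{de:lqf} requires it.

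\begin{remark}\label{re:fg}
All nine statements are equivalent if $\cc$ is locally projective on both sides, if $\cc$ is a locally projective coalgebra over a commutative ring, or if ${}_A\cc$ is locally projective and $A_A$ is a cogenerator, as it is for a QF-ring.

Admissible subcategories are available under the hypothesis of (i). Indeed, if ${}_A\cc$ is locally projective, each finite subset of a right comodule lies in a subcomodule that is finitely generated over $A$ \cite[19.12]{BW}. So the right comodules that are finitely generated over $A$ form an admissible $\Ee$. By symmetry, their left analogues form an admissible $\Ee'$ whenever (a) holds. Since each step of the proof uses only the subcategory that it mentions, the equivalence (a)$\Leftrightarrow$(g) holds with this $\Ee$ for every coring with ${}_A\cc$ locally projective.
\end{remark}

\begin{remark}\label{re:six}
Let $\theta$ be balanced. If $e_z\cdot c=c$, then for all $f\in\rd$ we have
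$$\tj(f\cdot z)\cdot c=(f*e_z)\cdot c=f\cdot c,\qquad\text{hence}\qquad \tj(f\cdot z)(c)=f(c).$$
Here $f\cdot z\in Z$ if $f\in(\rd)^A$. Moreover, \eqref{eq:ez} says that $e_z\cdot c=\sum_\ell z_\ell\cdot j(c)_\ell$. So a left dense $\theta$ satisfies all six conditions of \cite[Theorem 5.3]{IV} with $B=A$: density of $\tj(Z)$ in $(\rd)^A$ for the finite and the $\cc$-adic topology, their special cases $f=\eps$, local right inverses for $\tj$, and the local identity $c=\sum_\ell z_\ell\cdot j(c)_\ell$. Conversely, each of them gives back left density on taking $f=\eps$ and applying $\eps$ where needed. Thus any of the six may be used in Definition~\ref{de:lqf}.
\end{remark}

Recall that $\cc$ is \emph{left quasi-co-Frobenius} if, for some $I$, there is an injective $A$-$\ld$ bilinear map $j:\cc\to(\ld)^I$.

\begin{corollary}\label{co:field}
Let $\cc$ be a coalgebra over a field, and let $\Ee$ and $\Ee'$ consist of the finite dimensional comodules. Then $\cc$ is left quasi-co-Frobenius if and only if the nine statements of Theorem~\ref{th:main}(i) hold for some $I$.
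\end{corollary}

\begin{proof}
If (a) holds, the local identity $c=\sum_\ell z_\ell\cdot j(c)_\ell$ shows that $j$ is injective. Conversely, if $j$ is injective, then the subspace $\{e_z\mid z\in Z\}$ of $\rd$ separates points. It therefore restricts onto the dual of each finite dimensional subspace of $\cc$, so $\theta$ is left dense.
\end{proof}

\subsection{Two examples}

The first example shows that torsionlessness cannot be omitted from Theorem~\ref{th:main}(i), even when $\Mm^\cc_{\rm fgp}$ and ${}^\cc_{\rm fgp}\Mm$ are generating.

\begin{example}\label{ex:weak}
Let $A=\ZZ\times\FF_2$. Let $N=\FF_2$, with $A$ acting on the left through its second factor and on the right through its first factor. Then ${}_AN$ is projective, $\Hom_A(N,A)=0$ and $N\ot N=0$. Put $\cc=Ax\oplus N$, where $x$ is a free central generator, and define a coring structure by
$$\Delta(x)=x\ot x,\quad\eps(x)=1,\qquad\Delta(n)=x\ot n+n\ot x,\quad\eps(n)=0$$
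for $n\in N$. The module ${}_A\cc$ is finitely generated and projective.

Every element of $\rd$ vanishes on $N$, so $\rd=A\eps\cong A$, acting on $\cc$ by left multiplication. Hence $\tj(c)=\eps(c)\eps$ defines a $\rd$-$A$ bilinear map $\cc\to\rd$, and $\tj(x)=\eps$. Thus (b), (c), (h) and (j) hold. But $\cc_A$ is not torsionless, so (a) and (d)--(g) fail for every $I$. In fact every bimodule map $j:\cc\to(\ld)^I$ vanishes on $N$, so $\cc$ is not even left quasi-co-Frobenius.

It remains to check the generation properties. An $A$-module is a pair $(L,V)$ consisting of an abelian group and an $\FF_2$-vector space. A left coaction on it has the form $m\mapsto x\ot m+\partial(m)$, where $\partial$ is an arbitrary linear map $V\to L/2L$. Hence ${}^\cc\Mm$ is generated by $(\ZZ,0)$ and by $(\ZZ,\FF_2)$ with $\partial$ the identity. Similarly, a right coaction is given by an arbitrary additive map $L\to V$. Hence $\Mm^\cc$ is generated by $(0,\FF_2)$ and by $(\ZZ,\FF_2)$ with reduction modulo $2$. All four generators are finitely generated and projective over $A$.

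The step of \cite{IV} that fails here is Proposition 4.2, according to which $j$ is $\ld$-linear exactly when $\tj$ is $\rd$-linear. Our $\tj$ comes from the form $d\ot c\mapsto\eps(d)\eps(c)$, which violates \eqref{eq:bal} for $d=n\neq0$ and $c=x$. By Lemma~\ref{le:balanced}(i), the corresponding $j$ is not $\ld$-linear.
\end{example}

The second example shows that the generation property of $\Mm^\cc_{\rm fgp}$ and ${}^\cc_{\rm fgp}\Mm$ neither follows from (a) nor can be dispensed with. It uses the known coring structure on a firm ideal, see \cite[Theorem 1.6]{BV}.

\begin{example}\label{ex:fgp}
Let $A$ be the ring of continuous real functions on $[0,1]$, and $P$ the ideal of functions that vanish near $0$. Each finite subset of $P$ is fixed by multiplication with some $p\in P$. So $P$ is locally projective, and multiplication $P\ot P\to P$ is bijective. Its inverse and the inclusion $P\to A$ make $P$ an $A$-coring. For any real coalgebra $H$, the coring $\cc=P\ot_\RR H$ is then locally projective on both sides.

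By the counit property, each comodule $M$ satisfies $M=MP$. If $M$ is finitely generated and projective over $A$, it is therefore the image of an idempotent matrix with entries in $P$. The trace of this matrix is a continuous integer-valued function that vanishes at $0$, so $M=0$. Thus $\Mm^\cc_{\rm fgp}$ and ${}^\cc_{\rm fgp}\Mm$ contain only the zero comodule.

For $H=\RR$, the form $p\ot q\mapsto pq$ is balanced and left dense. So (a) holds, although neither subcategory is generating.

Now let $H$ be a coalgebra that is not left quasi-co-Frobenius, such as the dual of the algebra of upper triangular $2\times2$ matrices. Base change along evaluation at $1$ turns $\cc$ into $H$, and it preserves balanced left dense systems. So (a) fails by Corollary~\ref{co:field}. Yet (b) and (d)--(g) hold vacuously for the two subcategories if one disregards the requirement that they generate.
\end{example}

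\end{document}
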